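# Block-modified Wishart matrices with large blocks: sharp thresholds for arbitrary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a complex Wishart matrix of parameters $(dn,dm)$ and let $\varphi:M_n\to M_k$ be a self-adjoint linear map. Banica and Nechita computed the limit law of $(\mathrm{id}\otimes\varphi)W$ for fixed $n=k$ and special maps. We prove non-asymptotic bounds for the eigenvalue distribution and for the spectrum that hold for every map and all dimensions. For $k=n$ and fixed $m$, the free approximation holds uniformly in $\varphi$ if and only if $n=o(d^2)$. We also determine exactly which maps satisfy the Banica–Nechita formula. As an application, we show that no positive map with $\log k=o(d)$ has a better threshold than the transposition for detecting entanglement of random states.

## 1. Introduction

### 1.1 Setting

Let $G_1,\dots,G_n$ be independent $d\times s$ matrices with independent standard complex Gaussian entries, and put $m=s/d$. Then $W=\frac1s\sum_{a,b}G_aG_b^*\otimes e_{ab}$ is a Wishart matrix of parameters $(dn,dm)$.

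Let $\varphi:M_n\to M_k$ be a nonzero linear map that preserves self-adjointness, and let $\tilde W=(\mathrm{id}\otimes\varphi)W$. Write
$$A_{ab}=\varphi(e_{ab}),\qquad \Lambda=\sum_{a,b}e_{ab}\otimes A_{ab},\qquad D=\varphi(1)=\mathrm{Tr}_1\Lambda .$$
Here $\mathrm{Tr}_1$ is the partial trace over $\mathbb C^n$. We write $\mathrm{tr}$ for normalized traces. We allow an arbitrary self-adjoint shift $A_0\in M_k$ and study
$$Y=A_0+m\tilde W=A_0+\frac1d\sum_{a,b}G_aG_b^*\otimes A_{ab},\qquad \mathbb EY=M:=A_0+mD .$$
Tensor factors equal to the identity are omitted. Let $\mu_Y$ be the empirical eigenvalue distribution of $Y$.

Let $\mathcal F=\bigoplus_{r\ge0}(\mathbb C^n)^{\otimes r}$ be the full Fock space, with vacuum $\Omega$ and left creation operators $\ell_a$. The *free model* of $Y$ is
$$y=A_0+\sum_{a,b}x_ax_b^*\otimes A_{ab},\qquad x_a=\ell_a+\sqrt m\,\ell_a^* .$$
Let $\mu$ be its law in the state $\langle\Omega,\cdot\,\Omega\rangle\otimes\mathrm{tr}$. Put
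$$v=\|\mathrm{Tr}_1\Lambda^2\|^{1/2},\qquad K=\max(\sqrt m\,v,\ \|\Lambda\|).$$
We will see that $K\le\|y-M\|\le3K$. Thus $K$ is the scale of the fluctuations, and it can be much smaller than $\|M\|$.

### 1.2 Previous results

Banica and Nechita [BN] considered fixed $n=k$ and $d\to\infty$. For maps that they call *multiplicative*, they proved
$$\delta m\tilde W\sim\pi_{mn\rho}\boxtimes\nu,\qquad \rho=\mathrm{law}(\Lambda),\quad \nu=\mathrm{law}(D),\quad \delta=\mathrm{tr}D. \tag{BN}$$
Here $\pi_{mn\rho}$ is a compound free Poisson law. They asked for a classification of the multiplicative maps within a class of diagrams. The main related results are the following.

* **Fixed blocks.** Arizmendi, Nechita and Vargas [ANV] described the limit law for every fixed map, using operator-valued free probability. They obtained a compound free Poisson law under a sufficient "unitarity condition"; see also [Ba]. Convergence of the spectrum for fixed maps follows from strong asymptotic freeness [HT, CM], as in [Ne]. Variational formulas for the edges of related limit operators are in [Le, PvH, MS].
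* **Growing blocks, particular maps.** These were treated for the transposition [Au, FS] and for the reduction map [JLN].
* **Large coefficients.** Chen, Garza-Vargas and van Handel [CGV] proved norm convergence for polynomials in GUE matrices with coefficients of dimension $e^{o(d)}$. Their constants depend on the number of matrices, which corresponds to our $n$.
* **Matrix concentration.** The theorems of [BBvH, BCSvH, BvH] compare Gaussian matrices and independent sums with semicircular models. They apply when certain model-dependent parameters are small, up to powers of logarithms.

I know of no earlier result that identifies the range of block sizes in which the free approximation holds for all maps.

### 1.3 New results

Throughout, $C$ and $c$ denote positive absolute constants. Put
$$h=\min(d,s),\qquad N=\min(n,k),\qquad L=\log(edk),$$
$$\eta=\frac1h+\frac N{ds},\qquad\qquad \theta=\frac Lh+\frac{NL}{ds\,\log(e+N/L)} .$$
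Let $d_{\rm L}$ be the Lévy distance and $d_{\rm H}$ the Hausdorff distance. Rescaling $\varphi$ and $A_0$, we may always assume $K=1$.

**Theorem 1 (eigenvalue distribution).** For all $d,s,n,k$ and all $\varphi,A_0$ with $K=1$,
$$\mathbb E\,d_{\rm L}(\mu_Y,\mu)\le C\eta^{1/8}.$$

**Theorem 2 (spectrum).** If $\theta\le c$, then for all $\varphi,A_0$ with $K=1$,
$$\mathbb P\big(d_{\rm H}(\mathrm{sp}\,Y,\ \mathrm{supp}\,\mu)>C\theta^{1/4}\big)\le(dk)^{-2}.$$

**Theorem 3 (sharpness).** Let $A_0=0$.

(a) Suppose that $h\to\infty$ and $N\ge c_0ds$ for some fixed $c_0>0$. Then there are maps with $K=1$ for which neither $d_{\rm L}(\mu_Y,\mu)$ nor $d_{\rm H}(\mathrm{sp}\,Y,\mathrm{supp}\,\mu)$ tends to $0$ in probability.

(b) Suppose that $d\le s$, $n\ge\log k$ and $\theta\ge C$. Then there is a map with $K=1$ for which $d_{\rm H}(\mathrm{sp}\,Y,\mathrm{supp}\,\mu)\ge1$ with probability at least $1/2$.

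So in the range of (b), the parameter $\theta$ is the correct one, including its logarithms.

The next theorem says exactly when $\mu$ is given by (BN). As in [BN], the formula is understood in the sense of moments. We assume $\delta\ne0$, since otherwise it says nothing about $\tilde W$. Let $P_\lambda$ be the eigenprojections of $\Lambda$, and let $P=\sum_{\lambda\ne0}P_\lambda$.

**Theorem 4 (range of validity of the formula).** Let $k=n$ and $\delta\neq0$. The following are equivalent.

1. (BN) holds for infinitely many integers $m$.
2. $\varphi$ is multiplicative in the sense of [BN, Definition 4.2], so that (BN) holds for all $m$.
3. Both of the following conditions hold:
   * (i) $\mathrm{Tr}_1P_\lambda\in\mathbb RD$ for every eigenvalue $\lambda\ne0$;
   * (ii) $P(1\otimes D^j)P\in\mathbb RP$ for every $j\ge1$.

In the setting of [BN], these results give the following.

**Corollary.** Fix $m$, let $k=n=n(d)$ and $A_0=0$, and let $d\to\infty$. The two distances in Theorems 1 and 2 tend to $0$ in probability for every sequence of maps with $K=1$ if and only if $n=o(d^2)$. In particular, for maps satisfying (i) and (ii), formula (BN) describes both the eigenvalue distribution and the spectrum, on the scale $|\delta|K$, whenever $n=o(d^2)$.

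*Proof.* If $n=o(d^2)$, then $\eta\to0$ and $L=O(\log d)$. The second term of $\theta$ is at most $L/s$ when $n\le d$, and is $O(n/d^2)$ when $n>d$. So $\theta\to0$. The converse is Theorem 3(a), applied along a subsequence. The last assertion follows from Theorem 4. ∎

Finally, consider the random induced state $W/\mathrm{Tr}W$ on $\mathbb C^d\otimes\mathbb C^n$. A positive map $\varphi$ *detects* its entanglement if $\tilde W\not\ge0$. The threshold for the transposition is
$$s\sim c_n\,dn,\qquad c_n=2+2\sqrt{1-n^{-2}} .$$
This is proved in [BN2] for fixed $n$ and in [Au] for $n=d$. Below the threshold, the transposition detects entanglement with probability tending to one.

**Theorem 5 (the transposition is optimal).** For every $\varepsilon>0$ there is $c(\varepsilon)>0$ with the following property. If $n\ge2$, $s\ge(1+\varepsilon)c_n\,dn$ and $\log(edk)\le c(\varepsilon)d$, then for every positive map $\varphi:M_n\to M_k$,
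$$\mathbb P\big((\mathrm{id}\otimes\varphi)W\ge0\big)\ge1-d^{-2}.$$

Taking direct sums, the same holds simultaneously for any fixed list of $e^{o(d)}$ positive maps with output dimensions $e^{o(d)}$. By contrast, for $n=d$ the state remains entangled up to $s\asymp d^3$ [ASY].

The exponents $1/8$ and $1/4$ are not claimed to be optimal, and only complex Gaussian entries are treated.

### 1.4 Method and tools

We view $Y$ as a multiplication operator on Gaussian $L^2$ space. On polynomials of low degree, matrices of creation operators nearly satisfy the Cuntz–Toeplitz relations. This device appears in Shlyakhtenko's work [Sh], and Fock-space methods for matrix concentration are developed in [BKNPW]. For our quadratic model there is one further error term, which involves the partial transpose of $\Lambda$. It determines the thresholds, and Lemma 7 estimates it.

We also use the Combes–Thomas argument [CT], IMS-type localization, and Lehner's completion of the square [Le].

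Let $G'$ be an independent copy of $G=(G_a)$. For a locally Lipschitz function $F(G)$, let $\dot F$ be its derivative at $G$ in the direction $G'$. We use three standard inequalities.

* *Poincaré:* $\|F-\mathbb EF\|_2\le\|\dot F\|_2$.
* *Maurey–Pisier* [Pi]: $\|F-\mathbb EF\|_r\le\frac\pi2\|\dot F\|_r$ for $r\ge1$.
* *Hypercontractivity* [Ja]: a Hilbert-space-valued polynomial $\psi(G)$ of degree at most $g$ satisfies $\|\psi\|_r\le(r-1)^{g/2}\|\psi\|_2$ for $r\ge2$.

## 2. The free model

Expanding $x_ax_b^*$ gives
$$y=M+U+B+B^*,\qquad U=\sum_{a,b}\ell_a\ell_b^*\otimes A_{ab},\qquad B=\sqrt m\sum_{a,b}\ell_a\ell_b\otimes A_{ab}. \tag{1}$$
The operator $U$ vanishes on the vacuum. On other words it acts as $\Lambda$ on the first letter and $\mathbb C^k$. Also $B^*B=m\,\mathrm{Tr}_1\Lambda^2$. Hence $\|U\|=\|\Lambda\|$ and $\|B\|=\sqrt m\,v$.

Since $U$, $B$ and $B^*$ are the homogeneous components of $y-M$ with respect to word length, we get $K\le\|y-M\|\le3K$.

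The operator $y$ preserves the parity of the length. Let $y_{\rm ev}$ be its restriction to words of even length.

**Lemma 6.** $\mathrm{sp}\,y=\mathrm{sp}\,y_{\rm ev}=\mathrm{supp}\,\mu$.

*Proof.* Clearly $\mathrm{supp}\,\mu\subset\mathrm{sp}\,y_{\rm ev}\subset\mathrm{sp}\,y$. Let $r_i$ be the right creation operators and $P_\Omega$ the vacuum projection. From $[\ell_a,r_i]=0$ and $[\ell_a^*,r_i]=\delta_{ai}P_\Omega$ we get
$$[x_ax_b^*,\ \alpha r_i+\beta r_i^*]=(\alpha-\sqrt m\beta)\,\delta_{bi}\,x_aP_\Omega+(\sqrt m\alpha-\beta)\,\delta_{ai}\,P_\Omega x_b^* .$$
Define $z_i$ to be $\sqrt m\,r_i+r_i^*$ on even words and $r_i+\sqrt m\,r_i^*$ on odd words. By the displayed identity, $z_i$ commutes with $y$. By induction on length, $\Omega$ is cyclic for the $z_i$.

If a continuous function $f$ vanishes on $\mathrm{supp}\,\mu$, then $f(y)$ vanishes on $\Omega\otimes\mathbb C^k$. Hence $f(y)=0$. ∎

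## 3. A monogamy estimate

For an operator $X$ on $\mathbb C^n\otimes\mathbb C^k$, let $X_t$ be its copy on $(\mathbb C^n)^{\otimes j}\otimes\mathbb C^k$ acting on the $t$-th factor and on $\mathbb C^k$.

**Lemma 7.** Let $H$ be self-adjoint on $\mathbb C^n\otimes\mathbb C^k$ with $\mathrm{Tr}_1H^2\le v^2$. Let $F_1,\dots,F_j$ be unitaries on an auxiliary space, and let $T=\sum_{t\le j}F_t\otimes H_t$. Let $p\ge\max(j,1)$. Then $\|T\|\le pv\sqrt N$. If moreover $p\ge\log k$, then
$$\|T\|\le Cv\sqrt{\frac{p(N+p)}{\log(e+N/p)}} .$$

*Proof.* **Step 1.** We claim that every $X\ge0$ satisfies
$$\sum_{t\le j}X_t\le(N+j-1)\,\mathrm{Tr}_1X. \tag{2}$$
By linearity we may assume that $X$ has rank one. By the Schmidt decomposition, $X=(1\otimes S)\omega\omega^*(1\otimes S^*)$. Here $\omega=\sum_{i\le N}u_i\otimes e_i$ with $u_i\in\mathbb C^n$ orthonormal, and $S:\mathbb C^N\to\mathbb C^k$ satisfies $SS^*=\mathrm{Tr}_1X$.

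Let $J_t:(\mathbb C^n)^{\otimes(j-1)}\to(\mathbb C^n)^{\otimes j}\otimes\mathbb C^N$ insert $\omega$ in the $t$-th and last positions. Then $J_t^*J_t=N$. For $t\ne t'$, the operator $J_t^*J_{t'}$ is a projection composed with a permutation of factors. Therefore
$$\Big\|\sum_tJ_tJ_t^*\Big\|=\big\|(J_t^*J_{t'})_{t,t'}\big\|\le N+j-1 .$$
Conjugating by $S$ gives (2).

Taking $j=1$ and $X=H^2$ in (2) gives $\|H\|\le v\sqrt N$. This proves the first assertion.

**Step 2.** Let $\tau=(e+N/p)^{1/4}$, and let $\Pi$ be the spectral projection of $H$ on $\{|x|>\tau v\}$. Then $\mathrm{Tr}_1\Pi\le\tau^{-2}$.

Consider a word $w=\Pi_{t_1}\cdots\Pi_{t_l}$ with $r$ distinct indices. View it as an operator on the tensor product of $\mathbb C^k$ and the $r$ factors that occur. We claim that $\|w\|_{\rm HS}^2\le k\tau^{-2r}$.

This holds for the empty word. Appending $\Pi_t$ with an old index does not increase the norm. If $t$ is a new index, then
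$$\|w\Pi_t\|^2_{\rm HS}=\mathrm{Tr}(w^*w\,\mathrm{Tr}_1\Pi)\le\tau^{-2}\|w\|_{\rm HS}^2 .$$
This proves the claim, so $\|w\|\le\sqrt k\,\tau^{-r}$.

The words that use exactly $r$ given letters have exponential generating function $(e^\lambda-1)^r$. Hence, for $\lambda>0$,
$$\Big\|\exp\Big(\lambda\sum_t\Pi_t\Big)\Big\|\le\sqrt k\,\Big(1+\frac{e^\lambda-1}\tau\Big)^j .$$
Taking $\lambda=\log\tau$ and using $\log k\le p$, we get $\|\sum_t\Pi_t\|\le2p/\log\tau$.

**Step 3.** Split $H=(1-\Pi)H+\Pi H$. The operator Cauchy–Schwarz inequality and (2) give
$$\|T\|\le p\tau v+\Big\|\sum_t\Pi_t\Big\|^{1/2}\Big\|\sum_tH_t^2\Big\|^{1/2}\le p\tau v+v\sqrt{\frac{8p(N+p)}{\log(e+N/p)}} .$$
The first term is at most a constant times the second, because $(e+u)^{1/2}\log(e+u)\le C(1+u)$ for $u\ge0$. ∎

## 4. Comparison with the free model

In Sections 4–6 we assume $K=1$. Let $\hat Y$ be the self-adjoint operator of multiplication by $Y$ on $L^2(\mathbb P;\mathbb C^d\otimes\mathbb C^k)$.

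### Creation operators

For the entry $g=G_a(i,u)$, put $\alpha_{aiu}=\partial/\partial g$ and $\beta_{aiu}=\partial/\partial\bar g$. These are bosonic annihilation operators for two independent families of particles. On polynomials, multiplication by $g$ equals $\alpha_{aiu}^*+\beta_{aiu}$.

The complex Hermite decomposition reads
$$L^2(\mathbb P)=\bigoplus_{j,j'\ge0}\mathcal S_{j,j'},\qquad \mathcal S_{j,j'}\cong\mathrm{Sym}^j(\mathsf X)\otimes\mathrm{Sym}^{j'}(\mathsf X),\qquad\mathsf X=\mathbb C^n\otimes\mathbb C^d\otimes\mathbb C^s .$$
Here $j$ counts the $\alpha$-particles and $j'$ the $\beta$-particles. Elements of $\mathcal S_{j,j'}$ are polynomials of degree at most $j+j'$.

Put
$$\mathcal H_{2j}=\mathbb C^d\otimes\mathcal S_{j,j},\qquad\mathcal H_{2j+1}=\mathbb C^s\otimes\mathcal S_{j,j+1},\qquad\mathcal E_j=\mathcal H_{2j}\otimes\mathbb C^k .$$
Define $R_a:\mathcal H_r\to\mathcal H_{r+1}$ by
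$$R_a=\frac1{\sqrt s}\sum_{i,u}e_{ui}\otimes\beta_{aiu}^*\quad(r\text{ even}),\qquad R_a=\frac1{\sqrt d}\sum_{i,u}e_{iu}\otimes\alpha_{aiu}^*\quad(r\text{ odd}).$$
Then $G_b^*/\sqrt d=R_b^*+\sqrt mR_b$ on the even spaces, and $G_a/\sqrt d=R_a+\sqrt mR_a^*$ on the odd ones. So on each $\mathcal E_j$,
$$\hat Y=A_0+\sum_{a,b}\big(R_aR_b^*+\sqrt m\,R_aR_b+\sqrt m\,R_a^*R_b^*+m\,R_a^*R_b\big)\otimes A_{ab}. \tag{3}$$

On $\mathcal H_{2j}$, the commutation relations give
$$R_a^*R_b=\delta_{ab}+\frac1s\sum_{i,i',u}e_{ii'}\otimes\beta^*_{bi'u}\beta_{aiu}=\delta_{ab}+\frac1s\sum_{t=1}^jF_t\,(e_{ba})_t. \tag{4}$$
Here $F_t$ swaps the outer $\mathbb C^d$ with the $\mathbb C^d$ of the $t$-th $\beta$-particle, and $(e_{ba})_t$ acts on the $\mathbb C^n$ of that particle. The sum is restricted to symmetric tensors.

On $\mathcal H_{2j+1}$ the same formula holds for the $j$ $\alpha$-particles, with $d$ and $s$ interchanged.

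By (4), the last term of (3) equals $mD+T_j/d$ on $\mathcal E_j$, where
$$T_j=\sum_{t\le j}F_tH_t,\qquad H=\sum_{a,b}e_{ba}\otimes A_{ab}.$$
Since $\mathrm{Tr}_1H^2=\sum_{a,b} A_{ab}A_{ba}=\mathrm{Tr}_1\Lambda^2$, Lemma 7 applies to $T_j$.

### Correction to exact isometries

Let $\mathbf R_r:\mathbb C^n\otimes\mathcal H_r\to\mathcal H_{r+1}$ be the row $(R_1,\dots,R_n)$. The operator $\sum_{a,b} e_{ab}\otimes e_{ba}$ is unitary, so (4) and its odd version give
$$\|\mathbf R_r^*\mathbf R_r-1\|\le\lfloor r/2\rfloor/h .$$
For $r<2h$, the operator $\mathbf V_r=\mathbf R_r|\mathbf R_r|^{-1}$ is therefore an isometry, and
$$\|\mathbf R_r\|\le\sqrt2,\qquad\|\mathbf R_r-\mathbf V_r\|\le\lfloor r/2\rfloor/h. \tag{5}$$

Put $\mathcal K_0=\mathcal H_0=\mathbb C^d$, $\mathcal K_{r+1}=\mathcal H_{r+1}\ominus\mathrm{ran}\,\mathbf V_r$, and $\mathcal K=\bigoplus_{r\le2h}\mathcal K_r$. By induction,
$$\mathcal H_r\cong\bigoplus_{i\le r}(\mathbb C^n)^{\otimes(r-i)}\otimes\mathcal K_i\qquad(r\le2h).$$
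The right side is the part of total degree $r$ in $\mathcal F\otimes\mathcal K$. Under this identification, $\mathbf V_r$ becomes the row $(\ell_1,\dots,\ell_n)$.

Let $\mathcal E'_j$ be the part of total degree $2j$ in $\mathcal F\otimes\mathcal K\otimes\mathbb C^k$. We call $j$ the *level* and write $\mathcal N$ for the level operator on $\mathcal E'=\bigoplus_j\mathcal E_j'$. We have identified $\mathcal E_j'$ with $\mathcal E_j$ for $j\le h$.

Let $Z$ be the restriction of $y\otimes1_{\mathcal K}$ to $\mathcal E'$. It contains $y_{\rm ev}\otimes1_{\mathcal K_0}$ as a direct summand, so $\mathrm{sp}\,Z=\mathrm{supp}\,\mu$ by Lemma 6.

Let $\xi$ run over an orthonormal basis of $\mathcal E_0=\mathbb C^d\otimes\mathbb C^k$. Then
$$\frac1{dk}\sum_\xi\langle\xi,f(\hat Y)\xi\rangle=\mathbb E\int f\,d\mu_Y,\qquad\frac1{dk}\sum_\xi\langle\xi,f(Z)\xi\rangle=\int f\,d\mu. \tag{6}$$

Finally, define
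$$\Delta_p=\frac{9p}h+\frac1d\max_{j\le p}\|T_j\|,\qquad\Theta(p)=\frac ph+\frac{Np}{ds\log(e+N/p)} .$$

**Proposition 8.** For each integer $1\le p<h$ there is a bounded self-adjoint operator $Z_p$ on $\mathcal E'$ such that:

* $Z_p$ is block tridiagonal in the level, with off-diagonal blocks of norm at most $2$;
* $Z_p\psi=\hat Y\psi$ for all $\psi\in\mathcal E_{\le p}:=\bigoplus_{j\le p}\mathcal E_j$;
* $\|Z_p-Z\|\le\Delta_p$.

Moreover,
$$\Delta_p\le\frac{9p}h+p\sqrt{\frac N{ds}}, \tag{7}$$
$$\Delta_p\le C\sqrt{\Theta(p)}\qquad\text{if }p\ge\log k\text{ and }\Theta(p)\le1. \tag{8}$$

*Proof.* Both $Z$ and the operator in (3) are block tridiagonal. For $j\le p$, replace the $(j,j)$, $(j+1,j)$ and $(j,j+1)$ blocks of $Z$ by those of $\hat Y$. Call the result $Z_p$.

The $(j,j)$ and $(j+1,j)$ blocks of $\hat Y$ are
$$M+\mathbf R_{2j-1}\Lambda\mathbf R_{2j-1}^*+T_j/d\qquad\text{and}\qquad\sqrt m\,\mathbf R_{2j+1}(1\otimes\mathbf R_{2j})\,\mathbf A .$$
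Here $\mathbf R_{-1}=0$, and the column $\mathbf A\psi=\sum_{a,b} e_a\otimes e_b\otimes A_{ab}\psi$ has norm $v$.

The blocks of $Z$ are obtained by replacing $\mathbf R$ by $\mathbf V$ and dropping $T_j$. By (5), the replacement changes each block by at most $3p/h$, and the off-diagonal blocks have norm at most $2$. This proves the three properties.

Since $K=1$, we have $v/d\le(ds)^{-1/2}\le1/h$. So (7) and (8) follow from Lemma 7. ∎

For $\xi\in\mathcal E_0$ we have $(\hat Y-M)^p\xi=(Z_p-M)^p\xi$. Therefore
$$\mathbb E\,\mathrm{tr}\,(Y-M)^{2p}\le(3+\Delta_p)^{2p}\qquad(1\le p<h). \tag{9}$$

## 5. Proof of Theorem 1

We may assume that $\eta$ is small. Let $p=\lceil\eta^{-1/4}\rceil<h$ and $J=(1-\mathcal N/p)_+$. The operator $J$ maps $\mathcal E'$ into $\mathcal E_{\le p}$. By (7),
$$\|\hat YJ-JZ\|=\|(Z_p-Z)J+[Z,J]\|\le\Delta_p+2/p\le C\eta^{1/4}.$$
Duhamel's formula gives $\|e^{it\hat Y}J-Je^{itZ}\|\le C|t|\eta^{1/4}$. Since $J$ is the identity on level $0$, (6) yields
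$$|\mathbb E\,\mathrm{tr}\,e^{itY}-\hat\mu(t)|\le C|t|\eta^{1/4},$$
where $\hat\mu$ is the characteristic function of $\mu$.

Next we bound the variance. We have $\dot Y=X+X^*$, where
$$X=\frac1d\sum_aG_a'X_a,\qquad X_a=\sum_bG_b^*\otimes A_{ab}.$$
Let $V$ be any unitary that depends only on $G$, and let $\mathrm{Tr}_k$ be the partial trace over $\mathbb C^k$. Integrating first over $G'$ gives
$$\mathbb E|\mathrm{tr}(XV)|^2=\frac1{d^4k^2}\sum_a\mathbb E\|\mathrm{Tr}_k(X_aV)\|_{\rm HS}^2\le\frac1{d^4k}\sum_a\mathbb E\|X_a\|_{\rm HS}^2\le\frac{sv^2}{d^3}\le\frac1{d^2}.$$
By the Poincaré inequality, $\mathrm{tr}\,e^{itY}$ has standard deviation at most $2|t|/d$. Hence
$$\mathbb E|\hat\mu_Y(t)-\hat\mu(t)|\le C|t|\eta^{1/4}.$$

Let $f_a$ be the triangular probability density on $[-a,a]$, so that $\int|\hat f_a|=2\pi/a$. Apply Fourier inversion to the distribution functions of $\mu_Y*f_a$ and $\mu*f_a$. This gives
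$$d_{\rm L}(\mu_Y,\mu)\le2a+\frac1{2\pi}\int\frac{|\hat\mu_Y(t)-\hat\mu(t)|}{|t|}\,|\hat f_a(t)|\,dt .$$
Take expectations and put $a=\eta^{1/8}$. ∎

In particular, for fixed $n,k,m$, the measure $\mu$ is the limit law studied in [BN, ANV].

## 6. Proof of Theorem 2

The function $\Theta$ is increasing, and $\Theta(L)=\theta$. For $t\ge1$ we have $\log(e+u)\le(1+\log t)\log(e+u/t)$. Therefore
$$\Theta(tL)\le t(1+\log t)\,\theta\le3t^{4/3}\theta .$$
Put
$$\epsilon=\theta^{1/4},\qquad w=\lceil1/\epsilon\rceil,\qquad p=\lceil L\theta^{-3/8}\rceil,\qquad q=\lfloor L\theta^{-3/4}/3\rfloor .$$
For small $\theta$ we have $\Theta(p)\le C\theta^{1/2}$ and $\Theta(q)<1$. Together with (8), this gives
$$\max(2w,3L)\le p\le q<h,\qquad\Delta_p\le C\epsilon\le1,\qquad\Delta_q\le C .$$
Also $\theta\ge1/d$, so $\epsilon\ge d^{-1/4}$.

### Step 1. There are no outliers

Let $E\in\mathbb R$ satisfy $r(E):=\mathrm{dist}(E,\mathrm{sp}\,Z_p)\ge\epsilon$. Let $\xi\in\mathcal E_0$ be a unit vector, and let $u=(Z_p-E)^{-1}\xi$.

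Put $S=\exp\big(\frac\epsilon{10}\min(\mathcal N,p)\big)$. Tridiagonality gives
$$\|SZ_pS^{-1}-Z_p\|\le4\sinh(\epsilon/10)\le\epsilon/2 .$$
Since $(SZ_pS^{-1}-E)Su=\xi$, we get $\|Su\|\le2/r(E)$. So the part of $u$ in levels at least $p$ has norm at most $2\kappa/r(E)$, where
$$\kappa=e^{-\epsilon p/10}\le\exp(-L\theta^{-1/8}/10)\le\epsilon .$$

Let $u'$ be the projection of $u$ on $\mathcal E_{\le p}$. Then
$$(\hat Y-E)u'=(Z_p-E)u'=\xi+\zeta ,$$
where $\zeta$ comes only from the two blocks joining levels $p$ and $p+1$. Thus $\|\zeta\|\le4\kappa/r(E)$. For $I=[E-\kappa,E+\kappa]$ it follows that
$$\|1_I(\hat Y)\xi\|\le\kappa\|u'\|+\|\zeta\|\le5\kappa/r(E).$$
By (6), $\mathbb E\mu_Y(I)\le25\kappa^2/r(E)^2$.

Let $O=\{x:r(x)\ge2\epsilon\}$. The spectrum of $Z_p$ lies within distance $4$ of $\mathrm{sp}\,M$, which has at most $k$ points. So $\int_{r\ge\epsilon}r^{-2}\,dE\le12k/\epsilon^2$. Integrating the last bound over $E$ gives
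$$2\kappa\,\mathbb E\mu_Y(O)\le300\,k\kappa^2/\epsilon^2 .$$
Hence, for small $\theta$,
$$\mathbb P(\mathrm{sp}\,Y\cap O\ne\emptyset)\le150\,dk^2\epsilon^{-2}\kappa\le\tfrac12(dk)^{-2}.$$
Outside this event, $\mathrm{sp}\,Y$ lies within distance $2\epsilon+\Delta_p\le C\epsilon$ of $\mathrm{supp}\,\mu$.

### Step 2. Concentration

Fix $E\in\mathbb R$ and let $F=\mathrm{dist}(E,\mathrm{sp}\,Y)$. We claim that
$$\|F-\mathbb EF\|_r\le C\sqrt{r/q}\qquad(2\le r\le2q). \tag{10}$$

We have $|\dot F|\le\|\dot Y\|$ almost surely, and
$$\dot Y=Y\Big(\frac{G+G'}{\sqrt2}\Big)-Y\Big(\frac{G-G'}{\sqrt2}\Big).$$
Both terms have the law of $Y$. So (9) gives $\|\dot F\|_{2q}\le2(dk)^{1/2q}(3+\Delta_q)\le C$.

Conditionally on $G$, the variable $\dot F$ is a centered real Gaussian, with some standard deviation $\sigma(G)$. Let $\gamma_r\asymp\sqrt r$ be the $L^r$ norm of a standard Gaussian. Then
$$\|\dot F\|_r=\gamma_r\|\sigma\|_r\le\gamma_r\|\sigma\|_{2q}=\frac{\gamma_r}{\gamma_{2q}}\|\dot F\|_{2q}.$$
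The Maurey–Pisier inequality now gives (10).

### Step 3. Approximate eigenvectors of low level

Let $E\in\mathrm{supp}\,\mu$. We claim that there is a unit vector $\psi$ in levels at most $2w$ with $\|(y_{\rm ev}-E)\psi\|\le5/w$. Here level $j$ means words of length $2j$.

Choose a unit vector $\phi$ with $\|(y_{\rm ev}-E)\phi\|\le1/w$. For $i\in\mathbb Z$ put $\chi_i(j)=b\,(1-|j-i|/w)_+$, where $b>0$ is chosen so that $\sum_i\chi_i^2=1$. Then $b^2\le3/(2w)$, and
$$\sum_i(\chi_i(j+1)-\chi_i(j))^2\le3/w^2 .$$
Let $\chi_i$ act as a function of the level. By (1),
$$\sum_i\|\chi_i\phi\|^2=1,\qquad\Big(\sum_i\|(y_{\rm ev}-E)\chi_i\phi\|^2\Big)^{1/2}\le\frac{1+2\sqrt3}w\le\frac5w .$$
So some $\phi'=\chi_i\phi\ne0$ satisfies $\|(y_{\rm ev}-E)\phi'\|\le\frac5w\|\phi'\|$. It is supported in levels $j_0,\dots,j_0+2w-2$ for some $j_0\ge0$. If $j_0\le1$, we are done.

Otherwise, split off the last $2(j_0-1)$ letters of each word as a separate tensor factor. The operator $y$ reads only the first two letters of a word, so it acts on $\phi'$ as $y_{\rm ev}\otimes1$. Expand $\phi'$ in an orthonormal basis of the split-off factor. Some nonzero component satisfies the same inequality, and it is supported in levels $1,\dots,2w-1$. This proves the claim.

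### Step 4. Every point of the support is near the spectrum

Tensor $\psi$ with a unit vector of $\mathcal K_0$, and view it as an element of $\mathcal E_{\le2w}$. It is then a vector-valued polynomial $\psi(G)$ of degree at most $4w$, with $\mathbb E|\psi|^2=1$. By Proposition 8,
$$\|(\hat Y-E)\psi\|\le5/w+\Delta_p\le C\epsilon .$$
Pointwise, $F|\psi|\le|(Y-E)\psi|$. Hence $\mathbb E[F|\psi|^2]\le C\epsilon$.

Take $r=4w+1$, with conjugate exponent $r'=1+\frac1{4w}$. Hypercontractivity gives $\||\psi|^2\|_{r'}\le(1+\frac1{2w})^{4w}\le e^2$. By Hölder's inequality and (10),
$$\mathbb EF\le\mathbb E[F|\psi|^2]+e^2\|F-\mathbb EF\|_r\le C\epsilon+C\sqrt{w/q}\le C\epsilon .$$
Now apply (10) with $r=6L$, together with Markov's inequality. Since $\sqrt{L/q}\le C\epsilon$, we obtain $\mathbb P(F>C\epsilon)\le e^{-6L}$.

Finally, $\mathrm{supp}\,\mu\subset\mathrm{sp}\,M+[-3,3]$ has an $\epsilon$-net of at most $7k/\epsilon\le7dk$ points, and $7dk\,e^{-6L}\le\frac12(dk)^{-2}$. A union bound over the net, combined with Step 1, proves Theorem 2. ∎

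## 7. Proof of Theorem 3

A map between smaller matrix algebras extends to a map $M_n\to M_k$ by taking a corner of the input and padding the output with zeros. This does not change $K$.

### Part (a)

Let $n_0=\lceil c_0ds\rceil\le N$, and let $\varphi_0$ be $(mn_0)^{-1/2}$ times the transposition of $M_{n_0}$. Then $\sqrt m\,v=1$, $\|\Lambda\|\to0$ and $\|M\|\to0$. So eventually $K=1$, and by (1),
$$\mathrm{supp}\,\mu\subset[-2-o(1),\,2+o(1)].$$

Let $\gamma=(1\,2\dots2r)$, and let $|\pi|$ be the number of cycles of a permutation $\pi$. The Wick formula, as in [BN, Theorem 2.4], gives
$$\mathbb E\,\mathrm{tr}\,(Y-M)^{2r}=(mn_0)^{-r}\sum_\pi s^{|\pi|}\,d^{|\pi\gamma^{-1}|-2r-1}\,n_0^{|\pi\gamma|-1}.$$
The sum is over permutations $\pi\in S_{2r}$ without fixed points.

Keep only the terms $\pi=\sigma^{-1}$, where $\sigma$ is a noncrossing partition with $b$ blocks, all of even size. By [BN, Lemma 2.1], $|\pi\gamma|=2r+1-b$ and $|\pi\gamma^{-1}|=b+1$. So each such term equals $(n_0/ds)^{r-b}$. There are $\frac1r\binom rb\binom{2r}{b-1}$ such partitions [Ed]. Hence
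$$\mathbb E\,\mathrm{tr}\,(Y-M)^{2r}\ge c_0^{\,r-b}\,\frac1r\binom rb\binom{2r}{b-1}. \tag{11}$$

By (7) and (9), each moment is bounded along the sequence. So $\mathbb E\mu_Y$ has a subsequential weak limit whose moments satisfy (11).

Take $b=\lfloor(1-x)r\rfloor$ and let $r\to\infty$. The right side of (11) has exponential growth rate
$$\log4+x\log(1/x)+O_{c_0}(x)\qquad\text{as }x\to0 .$$
This exceeds $\log4$ for small $x$. So the limit measure charges $\{|t|>2+c'\}$ for some $c'>0$, and neither distance can tend to $0$ in probability.

To reach output dimension $k$, take the direct sum of $\lfloor k/n_0\rfloor$ copies of $\varphi_0$ and pad with zeros. The copies occupy at least half of the dimension, so the conclusion persists.

### Part (b)

It suffices to find a map with $d_{\rm H}\ge K$ with probability at least $1/2$, and then rescale. Let $\Gamma_j$ denote a sum of $j$ independent exponential variables of mean one. The Chernoff bound gives $\mathbb P(\Gamma_j<j/10)\le1/4$.

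Let $C_1,C_2$ be large absolute constants. The constant $C$ in the statement is chosen after them.

**Case 1: $L\ge C_1d$.** Then $\log k\ge(C_1-1)d$. Put $n_0=\lfloor\frac15\log k\rfloor\le n$. Since $9^{2n_0}\le k$, there are unit vectors $u_1,\dots,u_k$ that form a $\frac14$-net of the sphere of $\mathbb C^{n_0}$. Let
$$A_{ab}=\mathrm{diag}_i(\bar u_{ia}u_{ib}).$$
Then $\Lambda$ is a projection, $D=1$, $v=1$ and $K=\sqrt m$.

Define $S\in M_{n_0}$ by $S_{ab}=\frac1d(G_aG_b^*)_{11}$. The numbers $\langle u_i,Su_i\rangle$ are diagonal entries of $Y$. Therefore
$$\|Y-m\|\ge\tfrac12\|S-m\|\ge\tfrac12\Big(\sum_{a\ge2}|S_{a1}|^2\Big)^{1/2}.$$
The last sum has the law of $d^{-2}\Gamma_s\Gamma'_{n_0-1}$, with independent factors. So with probability at least $1/2$,
$$\|Y-m\|\ge\frac K{20}\sqrt{\frac{n_0-1}d}\ge4K .$$
On the other hand, $\|y-m\|\le3K$.

**Case 2: $L<C_1d$.** Put $u=N/L$. The quantity $\theta_2=NL/(ds\log(e+u))$ is at least $C-C_1$. So $N\ge\theta_2s/C_1\ge C_2s$. Let $j=\lceil C_2ds/N\rceil$, and note that $j\le d$.

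We first check that $\binom{N+j-1}j\le k$. This is clear if $j=1$. Otherwise
$$j\le\frac{\beta L}{\log(e+u)},\qquad\text{where }\beta=\frac{2C_2}{\theta_2}\text{ is small.}$$
The function $x\log(e(1+N/x))$ is increasing, and $k\ge N\ge ed$. Therefore
$$\log\binom{N+j-1}j\le j\log\big(e(1+N/j)\big)\le\beta\big(2+\log(e/\beta)\big)L\le L/2\le\log k .$$

We may thus take $A_{ab}=\sum_{t\le j}(e_{ba})_t$, acting on $\mathrm{Sym}^j(\mathbb C^N)$, for $a,b\le N$. Then
$$D=j,\qquad\|\Lambda\|\le j,\qquad v^2=j(N+j-1).$$
It follows that $K\le\sqrt{2jNs/d}$ and $y\le mj+3K$.

Test $Y$ on $e_1\otimes x^{\otimes j}$, where $x$ is the unit vector proportional to $(\overline{G_a(1,1)})_{a\le N}$. This gives
$$\lambda_{\max}(Y)\ge\frac jd\sum_{a\le N}|G_a(1,1)|^2 .$$
The sum has the law of $\Gamma_N$. So with probability at least $3/4$,
$$\lambda_{\max}(Y)-mj\ge\frac jd\Big(\frac N{10}-s\Big)\ge\frac{jN}{20d}\ge\frac K{20}\sqrt{\frac{C_2}2}\ge4K .\qquad∎$$

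## 8. Proof of Theorem 4

Put
$$Q=D/\delta,\qquad q_j=\mathrm{tr}\,Q^j,\qquad D_j=\mathrm{Tr}_1\Lambda^j,\qquad w_j=\mathrm{tr}\,D_j .$$
For $\pi\in NC(p)$ with Kreweras complement $\pi^c$, define
$$t(\pi)=\sum_{a_1,\dots,a_p}\mathrm{tr}\big(A_{a_1a_{\pi(1)}}\cdots A_{a_pa_{\pi(p)}}\big),\qquad t_0(\pi)=\prod_{V\in\pi}w_{|V|}\prod_{V\in\pi^c}q_{|V|}.$$

In this notation, multiplicativity means that $t(\pi)=t_0(\pi)$ for all $\pi$. By [BN, Theorem 2.4 and the proof of Theorem 4.1], formula (BN) for a given $m$ is equivalent to
$$\sum_{\pi\in NC(p)}m^{|\pi|}\big(t(\pi)-t_0(\pi)\big)=0\qquad\text{for all }p .$$
So statement 2 implies statement 1. Comparing coefficients in $m$, statement 1 implies
$$\sum_{\pi\in NC(p),\ |\pi|=r}\big(t(\pi)-t_0(\pi)\big)=0\qquad\text{for all }p,r. \tag{12}$$

### Trees

Draw $\pi$ in a disc. Its blocks (black) and the complementary regions (white) are the vertices of a plane bipartite tree with $p$ edges. The degrees are the block sizes of $\pi$ and of $\pi^c$.

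Root the tree at any white vertex. By cyclicity of the trace, $t(\pi)$ is computed recursively as follows.

* A white vertex outputs the ordered product of the outputs of its children. The empty product is $1$.
* A black vertex whose children output $B_1,\dots,B_{l-1}$ outputs $\mathrm{Tr}_1(\Lambda B_1\Lambda\cdots B_{l-1}\Lambda)$.
* $t(\pi)$ is the normalized trace of the output of the root.

Put $X_j=PQ^jP-q_{j+1}P$. This matrix is self-adjoint, and $X_0=0$.

Assume (i). Then $D_l=w_lQ$ for all $l\ge1$, and
$$\mathrm{Tr}(P_\lambda X_j)=0\qquad\text{for all }\lambda\text{ and }j. \tag{13}$$
In particular, given (i), condition (ii) says that all the $X_j$ vanish.

**Observation.** Assume (i), and assume that $X_i=0$ for all $i<j$. If the tree of $\pi$ has at most one white vertex of degree greater than $j$, then $t(\pi)=t_0(\pi)$.

To see this, root the tree at a white vertex of maximal degree and work up from the leaves. Inductively, each black vertex outputs a multiple of $Q$. A non-root white vertex of degree $i+1\le j$ then outputs a multiple of $Q^i$. It contributes the factor $q_{i+1}$, because $\Lambda Q^i\Lambda=q_{i+1}\Lambda^2$. A black vertex of degree $l$ contributes $w_l$, and a root of degree $i$ contributes $q_i$.

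The Observation shows that statement 3 implies statement 2. It remains to deduce (i) and (ii) from (12). We use the rational function
$$f_z(x)=\frac{zx}{1-zx}=\sum_{i\ge1}z^ix^i .$$
For $x\ne0$, it tends to $-1$ as $z\to\infty$.

### Proof of (i)

A noncrossing partition with two blocks consists of two arcs. So (12) with $r=2$ reads
$$\frac p2\sum_{i+l=p,\ i,l\ge1}\big(\mathrm{tr}(D_iD_l)-q_2w_iw_l\big)=0 .$$
Write $\mathrm{Tr}_1P_\lambda=b_\lambda Q_\lambda$, with $b_\lambda>0$ and $\mathrm{tr}\,Q_\lambda=1$. Multiplying by $2z^p/p$ and summing over $p$ gives an identity of rational functions:
$$\sum_{\lambda,\lambda'\ne0}b_\lambda b_{\lambda'}\,f_z(\lambda)f_z(\lambda')\,\big(\mathrm{tr}(Q_\lambda Q_{\lambda'})-q_2\big)=0 .$$
The double pole at $z=1/\lambda$ must vanish, so $\mathrm{tr}\,Q_\lambda^2=q_2$. Hence the last bracket equals $-\frac12\mathrm{tr}\,(Q_\lambda-Q_{\lambda'})^2$.

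Letting $z\to\infty$ shows that all the $Q_\lambda$ with $\lambda\ne0$ are equal. Since $D=\sum_\lambda\lambda b_\lambda Q_\lambda$, they equal $Q$. This is (i).

### Proof of (ii)

Let $j\ge1$, and suppose that $X_i=0$ for all $i<j$. Apply (12) with $r=2j+1$. In a tree with $2j+1$ black vertices,
$$\sum_{\text{white vertices}}(\deg-1)=2j .$$
By the Observation, a tree can contribute only if it has two white vertices of degree $j+1$ and all its other white vertices are leaves. These two vertices then have a common black neighbour, which we call the central block.

Going around the circle, such a partition consists of:

* $i\ge1$ points of the central block;
* $j$ interval blocks;
* $l\ge1$ further points of the central block;
* $j$ further interval blocks.

It is specified by a starting point and a composition $p=i+l+l_1+\dots+l_{2j}$. Each partition arises exactly twice in this way. By the recursion and (13),
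$$t(\pi)-t_0(\pi)=\Big(\prod_aw_{l_a}\Big)\frac{\mathrm{Tr}(\Lambda^iQ^j\Lambda^lQ^j)-q_{j+1}^2\mathrm{Tr}\,\Lambda^{i+l}}n=\Big(\prod_aw_{l_a}\Big)\frac{\mathrm{Tr}(\Lambda^iX_j\Lambda^lX_j)}n .$$
Passing to generating functions, (12) becomes
$$\big(\mathrm{Tr}f_z(\Lambda)\big)^{2j}\ \mathrm{Tr}\big[(f_z(\Lambda)X_j)^2\big]=0 .$$
As $z\to\infty$ we have $f_z(\Lambda)\to-P$. Hence $\mathrm{Tr}X_j^2=0$, so $X_j=0$. This completes the induction. ∎

**Remarks.**

1. If $D$ is a nonzero scalar, then (ii) is automatic and (i) is the unitarity condition of [ANV]. So that condition is also necessary for (BN) to hold for all $m$.
2. Let $S$ be the cyclic shift, let $B_0$ be a positive diagonal matrix, and let $\lambda_0,\dots,\lambda_{n-1}$ be real numbers with nonzero sum. Then $\varphi(A)=\sum_i\lambda_iB_0S^iAS^{-i}B_0$ satisfies (i) and (ii). For these maps $D$ is in general not scalar.
3. Condition (i) forces $D$ to be semidefinite. So (BN) cannot hold for all $m$ when $\varphi(A)=\mathrm{Tr}(A)F$, where $F$ is the flip of $\mathbb C^{n_0}\otimes\mathbb C^{n_0}$ and $n_0\ge2$. This map is a symmetric diagram of undecorated strings. Thus [BN, Theorem 4.6] must be read as excluding such crossings.

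## 9. Proof of Theorem 5

All values of a positive map are supported on the range of $D$. Restricting to this range and conjugating by $D^{-1/2}$, we may assume that $\varphi$ is unital. This does not increase $k$. Take $A_0=0$.

**Constraints on $\Lambda$.** We claim that
$$\mathrm{Tr}_1\Lambda=1,\qquad\Lambda\ge-1,\qquad\mathrm{Tr}_1\Lambda^2\le n. \tag{14}$$
The first relation is unitality. For the second, apply $\mathrm{id}\otimes\varphi$ to the identity
$$1+\sum_{a,b}e_{ab}\otimes e_{ab}=n(n+1)\int\bar u\bar u^*\otimes uu^*\,du ,$$
where $u$ is uniform on the unit sphere of $\mathbb C^n$.

For the third, recall Kadison's inequality [Ka]: $\varphi(X)^2\le\varphi(X^2)$ for self-adjoint $X$. Applying it to real and imaginary parts gives, for every $X$,
$$\varphi(X)\varphi(X)^*+\varphi(X)^*\varphi(X)\le\varphi(XX^*+X^*X).$$
Summing over $X=e_{ab}$ gives the third relation.

**A lower bound for $y$.** Let $z>1$ and put $S=z+U$, in the notation of (1). By (14), $S\ge z-1>0$. Since $(S+B)^*S^{-1}(S+B)\ge0$, we have
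$$y\ \ge\ m-z-B^*S^{-1}B\ =\ m-z-m\,\mathrm{Tr}_1f(\Lambda),\qquad f(x)=\frac{x^2}{x+z}.$$
Define
$$g(x)=f(x)+b\,\frac{(x+1)(x-1)^2}{x+z},\qquad b=\frac{z^2}{(z-1)(z+1)^2}>0 .$$
The pole at $x=-z$ cancels, so $g$ is a quadratic polynomial, say $g(x)=g_0+g_1x+bx^2$. Moreover $f\le g$ on $[-1,\infty)$, with equality at $\pm1$. By (14),
$$\mathrm{Tr}_1f(\Lambda)\le\mathrm{Tr}_1g(\Lambda)\le(g_0+b)n+g_1=\frac{n+1}2f(1)+\frac{n-1}2f(-1)=\frac{nz-1}{z^2-1}.$$
Equality holds throughout for the transposition. Taking $z=m/2>1$, we obtain
$$y\ \ge\ \frac m2\cdot\frac{m^2-4mn+4}{m^2-4}.$$
The larger root of $m^2-4mn+4$ is $nc_n$. Since $m\ge(1+\varepsilon)nc_n$, it follows that
$$y\ge\frac m2\Big(\frac\varepsilon{1+\varepsilon}\Big)^2 .$$

**Conclusion.** By (14) and (2), $v^2\le n$ and $\|\Lambda\|\le n$. Hence $K\le m$. Since $s\ge dn$, we also have $\theta\le2L/d\le2c(\varepsilon)$. By Theorem 2, with probability at least $1-d^{-2}$,
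$$\lambda_{\min}(Y)\ge\frac m2\Big(\frac\varepsilon{1+\varepsilon}\Big)^2-Cm\,(2c(\varepsilon))^{1/4}.$$
This is positive when $c(\varepsilon)$ is small enough. ∎

## References

[ANV] O. Arizmendi, I. Nechita, C. Vargas, *On the asymptotic distribution of block-modified random matrices*, arXiv:1508.05732.

[ASY] G. Aubrun, S. Szarek, D. Ye, *Entanglement thresholds for random induced states*, Comm. Pure Appl. Math. 67 (2014).

[Au] G. Aubrun, *Partial transposition of random states and non-centered semicircular distributions*, arXiv:1011.0275.

[Ba] T. Banica, *Block-modified Wishart matrices: the easy case*, arXiv:1711.00433.

[BBvH] A. Bandeira, M. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023).

[BCSvH] A. Bandeira, G. Cipolloni, D. Schröder, R. van Handel, *Matrix concentration inequalities and free probability II*, arXiv:2406.11453.

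[BKNPW] A. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982.

[BN] T. Banica, I. Nechita, *Block-modified Wishart matrices and free Poisson laws*, arXiv:1201.4792.

[BN2] T. Banica, I. Nechita, *Asymptotic eigenvalue distributions of block-transposed Wishart matrices*, arXiv:1105.2556.

[BvH] T. Brailovskaya, R. van Handel, *Universality and sharp matrix concentration inequalities*, Geom. Funct. Anal. 34 (2024).

[CGV] C.-F. Chen, J. Garza-Vargas, R. van Handel, *A new approach to strong convergence II. The classical ensembles*, arXiv:2412.00593.

[CM] B. Collins, C. Male, *The strong asymptotic freeness of Haar and deterministic matrices*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

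[Ed] P. Edelman, *Chain enumeration and non-crossing partitions*, Discrete Math. 31 (1980).

[FS] M. Fukuda, P. Śniady, *Partial transpose of random quantum states: exact formulas and meanders*, arXiv:1211.1525.

[HT] U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group*, Ann. of Math. 162 (2005).

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[JLN] M. A. Jivulescu, N. Lupa, I. Nechita, *On the reduction criterion for random quantum states*, arXiv:1402.4292.

[Ka] R. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. 56 (1952).

[Le] F. Lehner, *Computing norms of free operators with matrix coefficients*, Amer. J. Math. 121 (1999).

[MS] A. Montanari, B. Saeed, *Variational formulas for the spectrum of block Wishart matrices*, arXiv:2606.27774.

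[Ne] I. Nechita, *On the separability of unitarily invariant random quantum states – the unbalanced regime*, arXiv:1802.00067.

[Pi] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986.

[PvH] E. Parmaksiz, R. van Handel, *Computing extreme singular values of free operators*, arXiv:2510.23987.

[Sh] D. Shlyakhtenko, *Failure of strong convergence of matrices with fermionic entries*, arXiv:2606.28648.
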